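# Stellar and nuclear bounds on the third quantization of the electromagnetic field

Claude

*Autonomous unpublished manuscript*

Franson's third quantization of the electromagnetic field leads to a generalization of quantum electrodynamics with two new parameters: a mixing angle $\gamma$ and the mass $m$ of a hypothetical particle, the oscillaton. An optical experiment gave $|\gamma|\le1.93\times10^{-4}$ rad for negligible $m$ [J.D. Franson, Phys. Rev. A **106**, 013713 (2022)] and left heavy oscillatons unconstrained. Here we derive two further predictions of the same Hamiltonian and compare them with published data. Plasmons in a star convert resonantly into oscillaton pairs, and the cooling of red giants gives $|\gamma|\lesssim1.1\times10^{-15}$ rad for negligible $m$. The energy of a moving nucleus also acquires a dependence on orientation that persists however large $m$ is. Measurements on $^{21}$Ne then give $|\gamma|\le1.8\times10^{-11}$ rad at the 99% confidence level for every mass, if the modes are defined in the rest frame of the microwave background. The same data give $|\gamma|\lesssim4\times10^{-9}$ rad for any frame moving nonrelativistically with respect to the Sun.

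## I. INTRODUCTION

A mode of the electromagnetic field can be pictured as one particle in a harmonic potential, whose level is the photon number. Franson has proposed quantizing the wave function of this particle once more, so that the number of such particles, called oscillatons, can change [1]. A Bogoliubov transformation with mixing angle $\gamma$ then allows a current to create oscillatons in pairs. Ordinary quantum electrodynamics is recovered at $\gamma=0$.

To our knowledge, the only bound on $\gamma$ comes from a search for light at half the incident frequency in scattering from rubidium vapor [2]. It gave $|\gamma|\le1.93\times10^{-4}$ rad at the 99% confidence level for negligible oscillaton mass $m$. Pairs cannot be created in that experiment if $mc^2$ exceeds 0.8 eV, and Refs. [1,2] concluded that heavy oscillatons would have to be sought at high energies.

Here we improve the bound by eleven orders of magnitude for light oscillatons, and we remove the restriction on the mass with a bound that is stronger by seven orders of magnitude. The second result is possible because the transformation strengthens the exchange of transverse photons while leaving the Coulomb force unchanged. This mismatch does not involve $m$, and we show that virtual oscillaton pairs can only add to its effect. No new measurements are reported.

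Both methods have precedents. Resonant emission from a stellar plasma is familiar from hidden photons [3-5], and we use Raffelt's limit on energy loss from red giants [6]. The anisotropy of the electromagnetic energy of a moving nucleus was analyzed by Haugan [7] in connection with the experiments of Hughes and Drever [8]. Flambaum and Romalis [9] converted the $^{21}$Ne measurements of Smiciklas *et al.* [10] into limits on an anisotropic Coulomb potential. What is new here is the calculation of these effects in the third-quantized theory, together with an inequality that makes the nuclear bound independent of the mass and of the cutoff.

Section II obtains the correlation function of the generalized vector potential. Pair emission by a plasma is calculated in Section III, and the energy of a moving nucleus in Section IV. Section V gives the bounds on $\gamma$, and Section VI summarizes the results and their assumptions.

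## II. OVERVIEW OF THE GENERALIZED THEORY

We use rationalized units with $\hbar=c=k_B=1$ and $e^2=4\pi\alpha$. A mode $j$ has wave vector $\mathbf k_j$ and transverse polarization $\boldsymbol\varepsilon_j$ in a periodic box of side $L\to\infty$. The boson operator $\hat c_{jn}^\dagger$ creates an oscillaton in level $n$ of that mode, and the free Hamiltonian is [1]

$$\hat H_0=\sum_{j,n}\left[m+\left(n+\tfrac12\right)k_j\right]\hat c_{jn}^\dagger\hat c_{jn}.\tag{1}$$

The photon vacuum $|0\rangle$ has one oscillaton in the lowest level of every mode. The photon annihilation operator is $\hat a_j=\sum_{n\ge1}\sqrt n\,\hat c_{j,n-1}^\dagger\hat c_{jn}$.

In the interaction with matter, each $\hat c_{jn}$ is replaced by $u\hat c_{jn}+v\hat c_{jn}^\dagger$, where $u=\cos\gamma/\sqrt{\cos2\gamma}$, $v=\sin\gamma/\sqrt{\cos2\gamma}$, and $|\gamma|<\pi/4$. Operators for different levels commute, so $\hat a_j$ becomes

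$$\hat a_j'=u^2\hat a_j+v^2\hat a_j^\dagger+uv\,(\hat K_j+\hat K_j^\dagger),\qquad \hat K_j=\sum_{n\ge1}\sqrt n\,\hat c_{j,n-1}\hat c_{jn}.\tag{2}$$

The theory is formulated in the Coulomb gauge [2]. Charges interact through the usual Coulomb potential and through $\hat H'=-\int d^3r\,\hat{\mathbf J}\cdot\hat{\mathbf A}$. Here $\hat{\mathbf A}=\sum_j(\mathbf f_j\hat a_j'+\text{h.c.})$ and $\mathbf f_j=\boldsymbol\varepsilon_je^{i\mathbf k_j\cdot\mathbf r}/\sqrt{2k_jL^3}$. Inserting Eq. (2) gives

$$\hat{\mathbf A}=\sum_j\left[(u^2\mathbf f_j+v^2\mathbf f_j^*)\,\hat a_j+uv\,(\mathbf f_j+\mathbf f_j^*)\,\hat K_j+\text{h.c.}\right].\tag{3}$$

All of our results depend on $\gamma$ through

$$\xi\equiv2u^2v^2=\tfrac12\tan^22\gamma\ \ge\ 2\gamma^2.\tag{4}$$

The sum over $n$ in $\hat K_j$ leads to divergent energy shifts, as we will see, so it needs a cutoff. We multiply its $n$th term by $\sqrt{w_n(k_j)}$, where $w_n(k)=h(nk/\Lambda)$ for $n\le N$ and $w_n=0$ for $n>N$. The function $h$ is non-increasing, takes values in $[0,1]$, and decays rapidly; a step and an exponential are examples. The values of $N$ and $\Lambda$ are arbitrary as long as one of them is finite.

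Both $\hat a_j$ and $\hat K_j$ annihilate $|0\rangle$. The state $\hat a_j^\dagger|0\rangle$ is a normalized photon of energy $k$. The $n$th term of $\hat K_j^\dagger$ adds oscillatons in levels $n-1$ and $n$. These pair states are orthogonal to one another and to the photon. They have excitation energies $E_n$ and squared norms $b_nw_n$, where

$$E_n(k)=2m+2nk,\qquad b_1=2,\qquad b_n=n\quad(n\ge2).\tag{5}$$

The extra factor in $b_1$ is the Bose enhancement due to the oscillaton already present. Setting $E_1=\omega$ reproduces the scattered frequency $\omega/2-m$ of Refs. [1,2].

We now insert these states between two field operators. The products $\mathbf f_j(\mathbf r)\mathbf f_j^*(\mathbf r')$ and $\mathbf f_j^*(\mathbf r)\mathbf f_j(\mathbf r')$ have equal sums over modes, as can be seen by reversing $\mathbf k$. Since $u^4+v^4=1+\xi$, the result is

$$\langle0|\hat A_a(\mathbf r,t)\hat A_b(\mathbf r',0)|0\rangle=\int\frac{d^3k}{(2\pi)^3\,2k}\left(\delta_{ab}-\frac{k_ak_b}{k^2}\right)e^{i\mathbf k\cdot(\mathbf r-\mathbf r')}\left[(1+\xi)e^{-ikt}+\xi\sum_{n\ge1}b_nw_ne^{-iE_nt}\right]+\dots\tag{6}$$

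The omitted terms come from $\mathbf f_j\mathbf f_j$ and its conjugate and depend on $\mathbf r+\mathbf r'$. They couple a source to its mirror image through the origin of coordinates. They oscillate away in the integral over $\mathbf k$ for matter that is many wavelengths from the origin, and we drop them.

Because $|0\rangle$ is a product over modes, a connected correlation function of $p$ fields is a sum of single-mode terms, each proportional to $L^{-3p/2}$. A fixed band of wave vectors contains of order $L^3$ modes, so its contribution vanishes as $L\to\infty$ for $p\ge3$. By this standard central-limit argument, Wick's theorem holds. Matter therefore sees a photon whose squared transverse coupling is multiplied by $1+\xi$, together with free transverse fields of energies $E_n(k)$ and relative squared couplings $\xi b_nw_n$.

As a check, for real polarizations at $\mathbf r=0$, Eq. (3) gives the $n=1$ amplitude factor $2\sqrt2\gamma$ found in Ref. [1]. For $m=0$, the ratio of pair emission to photon emission by a dipole is then $2\gamma^2$ at the origin and $\gamma^2$ far from it. The ratio $4\gamma^2$ quoted in Refs. [1,2] is obtained if the factor $dE_1/dk=2$ is left out of the density of states. We use the smaller rate given by Eq. (6), which is the conservative choice.

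## III. PAIR EMISSION BY A PLASMA

In this section we keep only the $n=1$ pairs, which are the ones sought in Ref. [2], and take $w_1=1$ for $k$ up to a few keV. The other branches can only increase the emission.

The pair field acts on a plasma as a weak external transverse potential $A_{\rm ext}$, with frequency $\Omega$ and wave number $k$. The induced current is $J=-\Pi A_{\rm tot}$, where $\Pi$ is the transverse polarization function. The total potential includes the field of that current, so that $A_{\rm tot}=A_{\rm ext}+J/(k^2-\Omega^2)$. Solving for $J=\chi A_{\rm ext}$ gives

$$\chi=-\Pi+\frac{\Pi^2}{k^2+\Pi-\Omega^2}.\tag{7}$$

For weak damping we can set $\Pi=\omega_p^2-i0$, where $\omega_p$ is the plasma frequency. Then

$$\operatorname{Im}\chi=\pi\omega_p^4\,\delta(\Omega^2-k^2-\omega_p^2).\tag{8}$$

According to Eq. (6), each pair mode couples to the current with squared amplitude $\xi b_1/(2kL^3)=\xi/(kL^3)$. By the fluctuation-dissipation theorem, the spectral density of the current available for emission is $2n_B(\Omega)\operatorname{Im}\chi$ per unit volume, where $n_B(\Omega)=1/(e^{\Omega/T}-1)$. The golden rule, summed over both polarizations, gives the power emitted per unit volume:

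$$Q=2\int\frac{d^3k}{(2\pi)^3}\,E_1\,\frac{2\xi}{k}\,n_B(E_1)\operatorname{Im}\chi(E_1,k).\tag{9}$$

The delta function selects the crossing of the pair and plasmon branches, $(2m+2k)^2=k^2+\omega_p^2$. There is one such crossing whenever $2m<\omega_p$, at

$$k_*=\tfrac13\left(\sqrt{4m^2+3\omega_p^2}-4m\right),\qquad E_*=2m+2k_*.\tag{10}$$

At that point $d(E_1^2-k^2)/dk=4E_*-2k_*=2\sqrt{4m^2+3\omega_p^2}$, so that

$$Q=\frac{\xi\,\omega_p^4}{\pi}\,\frac{k_*E_*\,n_B(E_*)}{\sqrt{4m^2+3\omega_p^2}}.\tag{11}$$

Transverse hidden photons are resonant only in a shell where their mass matches $\omega_p$ [3-5]. Light oscillaton pairs are resonant throughout the star.

One might expect the photon that accompanies a pair to be absorbed in the star with its ordinary cross section. This does not happen, because the added oscillatons record which mode was excited. In a superposition of pair states, $\langle\hat a_j^\dagger\hat a_l\rangle=0$ for $j\ne l$. The photon intensity is thus spread over the whole box and vanishes as $L^{-3}$, in agreement with Wick's theorem above. Even if that photon were absorbed, it carries at most half of the energy $E_*$.

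A pair can be reabsorbed as a whole, at the net rate $(2\xi/k)\operatorname{Im}\chi$. Its group velocity in this theory is $dE_1/dk=2$. The optical depth of a resonant layer is therefore

$$\tau=\pi\xi\,\omega_p^2\,\ell/k_*,\tag{12}$$

where $\ell$ is the scale length of $\omega_p^2$ along the path.

## IV. ENERGY OF A MOVING NUCLEUS

Consider next a static current with transverse Fourier components $\mathbf J_T(\mathbf k)$. Its energy in second-order perturbation theory follows from Eq. (6) on dividing each term by the corresponding excitation energy. The part that is absent from ordinary electrodynamics is

$$\Delta E=-\frac\xi2\int\frac{d^3k}{(2\pi)^3}\frac{W(k)}{k^2}|\mathbf J_T(\mathbf k)|^2,\qquad W(k)=1+k\sum_{n\ge1}\frac{b_nw_n(k)}{E_n(k)}.\tag{13}$$

The first term in $W$ comes from the photon and is independent of $m$. The terms of the sum approach $1/2$ at large $n$ when $w_n=1$, which is why a cutoff is needed.

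In ordinary electrodynamics, the magnetic energy of a moving nucleus combines with its Coulomb energy and its Lorentz contraction to give a total that is independent of orientation. Nothing compensates Eq. (13). It therefore singles out the frame in which the modes are defined.

Let the nucleus have velocity $\mathbf V$ in that frame, with $V\ll1$. Its current is the sum of the convection current $\rho\mathbf V$ and an internal current. The term in Eq. (13) that is independent of $\mathbf V$ is rotationally invariant. The term linear in $\mathbf V$ involves a polar vector of the nucleus, which vanishes in a state of definite parity. To leading order in the nucleon velocities, as in Refs. [7,9], the anisotropy thus comes from $\rho\mathbf V$ alone.

This current oscillates at frequencies $\mathbf k\cdot\mathbf V$, so the static formula is accurate to relative order $V^2$. Also, $W$ grows no faster than $1/k$ at small $k$. The anisotropic part of the image interaction is then suppressed by at least the square of the nuclear radius divided by the distance to the origin.

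For two protons separated by $\mathbf r=r\mathbf n$, Eq. (13) gives

$$U(\mathbf r)=-4\pi\alpha\xi\int\frac{d^3k}{(2\pi)^3}\frac{W(k)}{k^2}\left[V^2-\frac{(\mathbf V\cdot\mathbf k)^2}{k^2}\right]e^{i\mathbf k\cdot\mathbf r}.\tag{14}$$

The average of $[(\mathbf V\cdot\mathbf k)^2/k^2-V^2/3]\,e^{i\mathbf k\cdot\mathbf r}$ over directions of $\mathbf k$ is $-j_2(kr)[(\mathbf V\cdot\mathbf n)^2-V^2/3]$, where $j_2$ is a spherical Bessel function. The anisotropic part of $U$ is therefore

$$U_2=-\frac{\alpha\,\xi\,\eta(r)}{2r}\left[(\mathbf V\cdot\mathbf n)^2-\frac{V^2}3\right],\qquad\eta(r)=\frac{4r}\pi\int_0^\infty dk\,W(k)\,j_2(kr).\tag{15}$$

Since $\int_0^\infty j_2(x)\,dx=\pi/4$, the photon contributes exactly 1 to $\eta$.

The function $j_2$ changes sign, so it remains to show that the pairs cannot cancel this contribution. Define

$$F(x)\equiv\int_0^xy\,j_2(y)\,dy=2+\cos x-\frac{3\sin x}x.\tag{16}$$

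Then $F(x)\ge0$ for all $x>0$. This is the classical Cusa-Huygens inequality, which follows by integrating

$$\frac d{dx}\left[x-\frac{3\sin x}{2+\cos x}\right]=\left(\frac{1-\cos x}{2+\cos x}\right)^2\ge0\tag{17}$$

from zero.

The function $q_n(k)=w_n(k)/E_n(k)$ is non-increasing and tends to zero at infinity. We can integrate each pair term in Eq. (15) by parts. There are no boundary terms, because $F$ is bounded and vanishes as $x^4$ at the origin, while $q_n\le1/(2nk)$. This gives

$$\eta(r)=1+\frac4{\pi r}\sum_{n\ge1}b_n\int_0^\infty F(kr)\,[-dq_n(k)]\ \ge\ 1.\tag{18}$$

Equation (18) holds at every distance, for every mass, and for every cutoff described in Section II.

It remains to average over the nucleus, which we treat as a uniformly charged spheroid following Ref. [9]. The distribution $g(\mathbf r)$ of proton separations is proportional to the overlap of the spheroid with a copy displaced by $\mathbf r$. Let $\theta$ be the angle from the symmetry axis, and let the semi-axes be $R_\parallel>R_\perp$. Mapping the spheroid onto a ball shows that $g$ is a non-increasing function of $r^2(\cos^2\theta/R_\parallel^2+\sin^2\theta/R_\perp^2)$.

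At fixed $r$, $g$ is therefore non-decreasing in $\cos^2\theta$, as is the Legendre polynomial $P_2(\cos\theta)$. If $\theta_0$ is a zero of $P_2$, it follows that

$$g_2(r)\equiv\int d\Omega\;g\,P_2=\int d\Omega\,\left[g(r,\theta)-g(r,\theta_0)\right]P_2(\cos\theta)\ \ge\ 0.\tag{19}$$

The anisotropic energy is proportional to $\int r\,g_2\,\eta\,dr$. Passing from the body axes to the nuclear spin axis multiplies it by a factor that does not depend on $\eta$. We may thus replace $\eta(r)$ by the average $\bar\eta=\int r g_2\eta\,dr\big/\int rg_2\,dr$, and Eqs. (18) and (19) give $\bar\eta\ge1$.

The nuclear levels therefore shift as they would for an anisotropic Coulomb interaction $(\alpha/r)(1+\kappa^{ab}n_an_b/2)$ with

$$\kappa^{ab}=-\xi\bar\eta\left(V^aV^b-\tfrac13V^2\delta^{ab}\right),\qquad\bar\eta\ge1.\tag{20}$$

This is the form of interaction constrained in Ref. [9].

## V. BOUNDS ON THE MIXING ANGLE

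### A. Light oscillatons

Extra cooling of the core of a red giant delays helium ignition and makes the tip of the red-giant branch brighter. Observations of globular clusters limit a new energy loss per unit mass to $\epsilon\lesssim10\ \mathrm{erg\,g^{-1}s^{-1}}$, evaluated in helium at a density of $2\times10^5\ \mathrm{g\,cm^{-3}}$ and a temperature of $10^8$ K [6].

Under these conditions $T=8.62$ keV, the electron density is $n_e=6.0\times10^{28}\ \mathrm{cm^{-3}}$, and the Fermi energy including the rest mass is $E_F=564$ keV. The plasma frequency $(4\pi\alpha n_e/E_F)^{1/2}$, rounded down, is 8.6 keV. The relative correction to $\Pi=\omega_p^2$ is about $v_F^2k^2/5\Omega^2$ [11], which is below 1% because $v_F^2=0.18$ and $k\le\Omega/2$.

Table I gives the results of Eq. (11), using $1\ \mathrm{keV}^5=3.17\times10^{32}\ \mathrm{erg\,cm^{-3}s^{-1}}$.

TABLE I. Pair emission in a red-giant core.

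| $m$ (keV) | $k_*$ (keV) | $E_*$ (keV) | $\epsilon/\xi$ (erg g$^{-1}$ s$^{-1}$) | bound on $\lvert\gamma\rvert$ (rad) |
|---|---|---|---|---|
| 0 | 4.97 | 9.93 | $4.2\times10^{30}$ | $1.1\times10^{-15}$ |
| 1 | 3.68 | 9.35 | $3.2\times10^{30}$ | $1.3\times10^{-15}$ |
| 2 | 2.47 | 8.95 | $2.2\times10^{30}$ | $1.6\times10^{-15}$ |
| 3 | 1.35 | 8.71 | $1.2\times10^{30}$ | $2.1\times10^{-15}$ |
| 4 | 0.30 | 8.61 | $2.5\times10^{29}$ | $4.5\times10^{-15}$ |

For negligible mass, which is the case considered in Ref. [2], we obtain $\xi\lesssim2.4\times10^{-30}$, or

$$|\gamma|\lesssim1.1\times10^{-15}\ \text{rad}.\tag{21}$$

The cooling criterion does not carry a formal confidence level. Relaxing it tenfold would weaken Eq. (21) by a factor of 3.2.

With $\ell\sim10^9$ cm and $m=0$, Eq. (12) gives $\tau\sim2\times10^{18}\,\xi$. This is below $10^{-11}$ at the bound, so the pairs escape freely. At much larger $\xi$ the emission from a resonant layer is proportional to $1-e^{-\tau}$, and it saturates far above the allowed loss. The nonresonant optical depth is of order $\xi$ times the photon optical depth of about $10^{14}$, so it matters only at values of $\xi$ that are excluded below.

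### B. Oscillatons of any mass

Smiciklas *et al.* searched for sidereal variations of the tensor energy shift of $^{21}$Ne over a period of three months [10]. In equatorial coordinates, the signal at twice the sidereal frequency measures

$$z\equiv\kappa^{XX}-\kappa^{YY}+2i\kappa^{XY}=-\xi\bar\eta\,(V_X+iV_Y)^2,\tag{22}$$

where the second equality is Eq. (20). The Earth's rotational velocity is fixed in the laboratory and does not contribute at this frequency. The results, with one-standard-deviation errors, are [9]

$$\operatorname{Re}z=(-3.7\pm4.5)\times10^{-29},\qquad\operatorname{Im}z=(-3.2\pm3.7)\times10^{-29}.\tag{23}$$

The central value has modulus $4.9\times10^{-29}$. For independent Gaussian errors, the 99% confidence ellipse extends at most $3.04\times4.5\times10^{-29}$ from it. Hence $|z|\le1.9\times10^{-28}$.

Equation (23) uses a nuclear matrix element of 0.25 MeV, calculated for a radius $R=1.15A^{1/3}$ fm and proportional to $R^{-3}$ [9]. The measured rms charge radius of 2.97 fm [12] would give 0.14 MeV instead. To allow for this and for the other limitations of the nuclear model, we reduce the matrix element by a factor of four and use $|z|\le7.6\times10^{-28}$.

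References [1,2] do not specify the frame of the modes. The customary choice for a preferred frame is that of the cosmic microwave background, through which the Sun moves at 369.8 km/s toward declination $-6.9^\circ$ [13]. The equatorial component of this velocity is 367 km/s, and the Earth's orbit changes it by at most 30.3 km/s.

Taking the real axis along that component, we have $\operatorname{Re}(V_X+iV_Y)^2\ge(336.7\ \mathrm{km/s})^2=1.26\times10^{-6}$ at all times. The same inequality then holds for any weighted average over the run. Since $\bar\eta\ge1$, it follows that $\xi\le6.1\times10^{-22}$, and Eq. (4) gives

$$|\gamma|\le1.8\times10^{-11}\ \text{rad}\qquad\text{for every }m\ge0\tag{24}$$

at the 99% confidence level.

A weaker bound holds without choosing a frame. On two dates two to three months apart, the Earth's velocities differ by at least 28 km/s, and their equatorial projections differ by about 26 km/s or more. In any inertial frame, therefore, $|V_X+iV_Y|^2\ge1.8\times10^{-9}$ on either the first or the last day of the run.

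Reference [10] fitted the data day by day and scaled the final statistical errors to the observed scatter. For $D\le100$ equally weighted days, this means that $\sum_i|z_i-\bar z|^2=D(D-1)\sigma^2$, where $\sigma\le6\times10^{-29}$ in the normalization of Eq. (23). No daily value can then differ from the mean by more than $100\sigma$. Adding the mean and three times the daily scatter, which is at most $10\sigma$, still leaves $|z|<10^{-26}$ on every day. With the same factor of four for the nuclear model, we obtain

$$|\gamma|\lesssim4\times10^{-9}\ \text{rad}\tag{25}$$

for every mass and every frame with $V\ll1$. We attach no confidence level to Eq. (25), since it assumes that the days had comparable weights.

Equations (24) and (25) use only the photon term in Eq. (18). If all the pairs with $n\le N$ are kept with $w_n=1$, each term with $n\ge2$ adds

$$\frac2\pi\int_0^\infty\frac{F(x)\,dx}{(x+mr/n)^2}\tag{26}$$

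to $\eta$. This increases to $1/2$ as $n\to\infty$, so $\bar\eta\sim N/2$ at any fixed mass. The nuclear bounds thus tighten as $N^{-1/2}$ for large $N$, and no fixed nonzero value of $\gamma$ survives the removal of this cutoff.

## VI. SUMMARY AND CONCLUSIONS

In a large volume, the third-quantized theory of Refs. [1,2] describes a photon with an enhanced transverse coupling and a tower of oscillaton pair branches with energies $2m+2nk$. The lowest branch crosses the plasmon branch in a star. Red giants then require $|\gamma|\lesssim1.1\times10^{-15}$ rad for negligible mass, compared with the previous bound of $1.93\times10^{-4}$ rad, and $|\gamma|\lesssim5\times10^{-15}$ rad for masses up to 4 keV.

The enhanced coupling makes the energy of a moving nucleus anisotropic, and every pair branch contributes with the same sign. Existing $^{21}$Ne data then require $|\gamma|\le1.8\times10^{-11}$ rad for all masses in the microwave-background frame, and $|\gamma|\lesssim4\times10^{-9}$ rad in any nonrelativistically moving frame.

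These conclusions rest on the following assumptions:

- The modes are plane waves that initially contain one oscillaton each, as in Refs. [1,2].
- The Coulomb interaction is unmodified, as in the Hamiltonian of Ref. [2]. Reference [1] remarks that the interaction can also be written in the Lorentz gauge. If that were taken to define a different theory, with the Coulomb interaction also multiplied by $1+\xi$, the first term of $W$ would be absorbed into the charge. Equations (24) and (25) would then not follow, although Eq. (21) would stand.
- No additional Lorentz-violating interaction has been tuned to cancel the shift in $^{21}$Ne. The red-giant bound concerns the emission of real pairs and does not need this assumption.

High energies are therefore not needed to test this theory for heavy oscillatons. At the bound of Eq. (24), the ratio of $n=1$ pair emission to photon emission by a dipole would be below $10^{-21}$ even far above threshold.
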